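\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\w{\omega}
\newcommand\Om{\Omega}
\newcommand\la{\lambda}
\newcommand\vL{\varLambda}
\newcommand\Fq{{\mathbf F}_q}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BF{\mathbf F}
\newcommand\BN{\mathbf N}
\newcommand\BZ{\mathbf Z}
\newcommand\BQ{\mathbf Q}
\newcommand\BC{\mathbf C}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\CH{\mathcal H}
\newcommand\CI{\mathcal I}
\newcommand\CL{\mathcal L}
\newcommand\CM{\mathcal M}
\newcommand\CN{\mathcal N}
\newcommand\CO{\mathcal O}
\newcommand\Fg{\mathfrak g}
\newcommand\Fk{\mathfrak k}
\newcommand\Fn{\mathfrak n}
\newcommand\Ft{\mathfrak t}
\newcommand\Fz{\mathfrak z}
\newcommand\iv{^{-1}}
\newcommand\gen{^{\operatorname{gen}}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ind{\operatorname{Ind}}
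\newcommand\Ker{\operatorname{Ker}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\udim{\operatorname{\mathbf{dim}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\def\remark#1{\par\medskip\noindent\textbf{Remark #1}\addtocounter{thm}{1}}

\begin{document}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\title{Kac's conjectures for valued quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of indecomposable representations of a valued quiver over
$\Fq$, with a given dimension vector, is a polynomial in $q$.
For ordinary quivers without loops, Kac conjectured and Hausel proved
that its constant term is a root multiplicity of the associated
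symmetric Kac-Moody algebra. In this paper we prove this for all
valued quivers without loops, and hence for all symmetrizable
Kac-Moody algebras.
\par
Kac's positivity conjecture is false for valued quivers. We prove a
substitute: the coefficients of the polynomial counting absolutely
indecomposable representations are the traces of a diagram
automorphism on vector spaces whose dimensions are the coefficients
of an ordinary Kac polynomial.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}
Let $Q$ be a finite quiver and $v$ a dimension vector. The number of
absolutely indecomposable representations of $Q$ over $\Fq$ of
dimension $v$ is a polynomial in $q$, and Kac made two conjectures
about it in [K1]. The first says that, if $Q$ has no loops, the
constant term is the multiplicity of $v$ as a root of the Kac-Moody
algebra of $Q$. The second says that all the coefficients are
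non-negative. Crawley-Boevey and Van den Bergh [CV] proved both for
indivisible $v$. In general the first was proved by Hausel [Ha], and
the second by Hausel, Letellier and Rodriguez-Villegas [HLV].
\par
Quivers account only for symmetric Cartan matrices. To obtain all the
symmetrizable ones, and all the hereditary algebras over $\Fq$, one
needs valued quivers, that is, pairs $(Q,\w)$ with $\w$ an
automorphism of $Q$. In this setting Deng and Xiao [DX] and Hubery
[Hb] showed that the dimension vectors of the indecomposable
representations are the positive roots of a symmetrizable Kac-Moody
algebra $\Fk_\w$. The numbers $I_\w(v,q)$ and $A_\w(v,q)$ of
indecomposable and of absolutely indecomposable representations are
again polynomials in $q$; see Hua [Hu2] and Deng and Du [DD]. So
Kac's questions make sense. In finite and tame type they can be
answered from the classification of Dlab and Ringel [DR]. To our
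knowledge, the constant term problem has remained open for wild valued
quivers with a non-symmetric Cartan matrix.
\par
In this paper we show that $I_\w(v,0)$ is the multiplicity of $v$ in
$\Fk_\w$, for every valued quiver without loops and every $v$
(Theorem 3.5). We also determine $A_\w(v,0)$, which is in general a
different number (Corollary 3.6). Positivity fails: the polynomial
$q^2-q+1$ occurs already in rank two. We prove instead that, for any
$Q$ and $v$, each coefficient of $A_\w(v,q)$, as a function of $\w$,
is a character of the group of automorphisms of $Q$ fixing $v$
(Theorem 4.6). For $\w=1$ these statements are the two conjectures of
Kac.
\par
The trace formula of section 1 and the resulting bound are modelled on
the work of Shoji and Sorlin on subfield
symmetric spaces [SS, \S1], which extends an argument of Kawanaka.
They study $G(\Fq)$-invariants in $G(\BF_{q^r})$-modules by means of
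the Frobenius map $F\w$ on $G^r$, where $\w$ permutes the factors
cyclically. Through Shintani descent, such a multiplicity becomes the
trace of $F\w$ on a space of invariants for a split group, and so it
is bounded by the dimension of that space. In section 1 we see that
the number of representations of a valued quiver is a multiplicity of
this kind, and is such a trace. The rest of the paper shows that this
description holds for each power of $q$ separately, and identifies
the trace in degree zero.
\par
Several other ingredients are borrowed. The treatment of valued quivers
by twisted Frobenius maps is that of [Hb] and [DD]. The point counts of
section 2 are twisted forms of those of Hua [Hu1] and Hausel [Ha]. In
section 3 we follow Hausel's use of Nakajima's varieties, pass to the
Lagrangian subvariety by duality as in [BSV], and apply a theorem of
Savage [Sv]. In section 4 we use the varieties of [HLV] and their Weyl
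group action. What we add there is the count of their points for
Frobenius maps twisted by $\w$.
\par\bigskip
\begin{center}
{\sc Contents}
\end{center}
\par
1. Representations of valued quivers and Shintani descent.
\par
2. The generating functions $R_f$.
\par
3. Determination of the constant terms.
\par
4. The coefficients of $A_\w(v,t)$ as traces.

\section{Representations of valued quivers and Shintani descent}
\para{1.1.}
Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$,
where $h\in Q_1$ goes from $h'$ to $h''$. Loops and oriented cycles
are allowed. Let $\w$ be an automorphism of $Q$, and let $d_i$ be the
length of the $\w$-orbit of $i\in Q_0$. We fix an algebraic closure
$k$ of $\Fq$, of characteristic $p$, and a prime $l\ne p$. For
$v\in\BN^{Q_0}$ we put $|v|=\sum_i v_i$, $V_i=k^{v_i}$,
$V=\bigoplus_i V_i$, and
\begin{equation*}
G_v=\prod_{i\in Q_0}GL(V_i),\qquad \Fg_v=\Lie G_v,\qquad
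E_v=\bigoplus_{h\in Q_1}\Hom(V_{h'},V_{h''}).
\end{equation*}
Let $F$ be the map raising all coordinates to the $q$-th power. If
$\w v=v$, then $\w$ acts on $V,G_v,\Fg_v,E_v$ by permuting the
factors, and commutes with $F$. We put $F'=F\w$. This is a Frobenius
map for an $\Fq$-structure, and
\begin{equation*}
G_v^{F'}\simeq\prod_{i\in Q_0/\w}GL_{v_i}(\BF_{q^{d_i}}).
\end{equation*}

\para{1.2.}
The map $F'$ also acts semilinearly on the path algebra $kQ$. The
$\Fq$-algebra $\vL=(kQ)^{F'}$ satisfies $\vL\otimes k=kQ$. It is the
tensor algebra of the valued quiver whose vertices and arrows are the
$\w$-orbits, an orbit of length $d$ carrying the field $\BF_{q^d}$.
Every finite dimensional hereditary $\Fq$-algebra is Morita equivalent
to such an algebra, with $Q$ acyclic ([DD, \S6]).
\par
All modules are finite dimensional. If $X$ is a $\vL$-module, then
$X_k=X\otimes k$ is a representation of $Q$. Its dimension vector is
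fixed by $\w$, and is denoted by $\udim X$. The isomorphism classes of
$\vL$-modules of dimension $v$ are the $G_v^{F'}$-orbits in
$E_v^{F'}$, and the stabilizers are the automorphism groups. Let
$M_\w(v,q)$ be the number of these classes. Let $I_\w(v,q)$ (resp.\
$A_\w(v,q)$) be the number of those for which $X$ (resp.\ $X_k$) is
indecomposable.

\para{1.3.}
Let $m$ be a positive multiple of the order of $\w$, so that
$(F')^m=F^m$. Write $g\in G_v^{F^m}$ as $g=\alpha\iv F'(\alpha)$ with
$\alpha\in G_v$, and put $g_0=F^m(\alpha)\alpha\iv\in G_v^{F'}$. The
norm map $g\mapsto g_0$ induces a bijection from the $F'$-twisted
classes of $G_v^{F^m}$ to the conjugacy classes of $G_v^{F'}$. The
twisted centralizer of $g$ has the same order as the centralizer of
$g_0$ (see [SS, 1.1, 1.9]).
\par
Let $C$ be the permutation module of $G_v^{F^m}$ on $E_v^{F^m}$, and
let $\sigma'$ be the operator on $C$ induced by $F'$. The next result
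is the counterpart of [SS, (1.12.1)].

\begin{prop} %%% 1.4
The number $M_\w(v,q)$ is the trace of $\sigma'$ on the space of
$G_v^{F^m}$-invariants in $C$. In other words, it is the number of
$F'$-stable $G_v^{F^m}$-orbits in $E_v^{F^m}$.
\end{prop}
\begin{proof}
The trace in question is the average of $\Tr(g\sigma',C)$ over
$g\in G_v^{F^m}$. With the notation of 1.3, the map $a\mapsto\alpha a$
is a bijection
\begin{equation*}
\{a\in E_v^{F^m}\mid gF'(a)=a\}\longrightarrow
\{b\in E_v^{F'}\mid g_0b=b\}.
\end{equation*}
Thus the Shintani descent of $g\mapsto\Tr(g\sigma',C)$ is the
permutation character of $G_v^{F'}$ on $E_v^{F'}$. By 1.3 these two
functions have the same average. The average of the latter is
$M_\w(v,q)$.
\end{proof}

Let $\CI$ be the set of isomorphism classes of indecomposable
representations of $Q$ over $k$. The map $F'$ permutes $\CI$ with
finite orbits. We recover the following fact from [Hb], [DD].

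\begin{cor} %%% 1.5
The indecomposable $\vL$-modules $X$ are in bijection with the
$F'$-orbits $\CO$ in $\CI$, in such a way that
$X_k\simeq\bigoplus_{Y\in\CO}Y$. The residue field of $\End X$ is
$\BF_{q^e}$, where $e=|\CO|$.
\end{cor}
\begin{proof}
By the Noether-Deuring theorem, extension of scalars is injective on
isomorphism classes. By Proposition 1.4, its image over $\BF_{q^m}$
consists of all the $F'$-stable classes. Since $m$ may be arbitrarily
divisible, the same holds over $k$. The first assertion now follows
from the Krull-Schmidt theorem. The residue ring of $\End X$ is a
finite field, and its tensor product with $k$ is the semisimple
quotient $k^e$ of $\End X_k$.
\end{proof}

\para{1.6.}
We use formal monomials $x^v$ for $v\in\BN^{Q_0}$. If $n\ge1$ and
$\w^nu=u$, put $N_n(u)=u+\w u+\cdots+\w^{n-1}u$. The number of fixed
points of $(F')^n=F^n\w^n$ in $\CI$ of dimension $u$ is
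$A_{\w^n}(u,q^n)$. Put
\begin{equation*}
a_n(x,q)=\sum_{u\ne0,\ \w^nu=u}A_{\w^n}(u,q^n)\,x^{N_n(u)}.
\end{equation*}
By Corollary 1.5, we have
\begin{equation*}
\tag{1.6.1}
a_n(x,q)=\sum_{X:\ e(X)\mid n}e(X)\,x^{(n/e(X))\udim X},
\end{equation*}
where $X$ runs over the indecomposable $\vL$-modules and $e(X)$ is the
degree of the residue field of $\End X$. Together with the
Krull-Schmidt theorem this gives
\begin{equation*}
\tag{1.6.2}
\sum_vM_\w(v,q)x^v=\prod_{v\ne0}(1-x^v)^{-I_\w(v,q)}
=\exp\sum_{n\ge1}\frac{a_n(x,q)}{n}.
\end{equation*}
Here and below, $v$ runs over the vectors fixed by $\w$. The last
expression has the following linear counterpart.

\begin{lem} %%% 1.7
Let $U=\bigoplus_{u\ne0,\,j\ge0}U_{u,j}$ be a graded vector space in
characteristic zero, with each $\bigoplus_jU_{u,j}$ finite dimensional.
Assume that $\w$ acts on $U$ and maps $U_{u,j}$ onto $U_{\w u,j}$. Then
the symmetric algebra $S(U)$ satisfies
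\begin{equation*}
\sum_{v,j}\Tr(\w,S(U)_{v,j})\,t^jx^v
=\exp\sum_{n\ge1}\frac1n\sum_{\w^nu=u}\sum_j
\Tr(\w^n,U_{u,j})\,t^{nj}x^{N_n(u)}.
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $U$ is concentrated in a single degree $j$ and a
single orbit $u,\w u,\dots,\w^{e-1}u$ of length $e$. Then $S(U)$ is
the sum of the spaces $\bigotimes_{i=0}^{e-1}S^{m_i}(U_{\w^iu,j})$,
which are permuted by $\w$. Only those with all $m_i$ equal contribute
to the trace. If $m_i=m$ for all $i$, then $\w$ permutes the tensor
factors cyclically, and its trace is $\Tr(\w^e,S^m(U_{u,j}))$, as in
[SS, Lemma 1.7]. Hence the left hand side is
$\det(1-t^{ej}x^{N_e(u)}\w^e,\,U_{u,j})\iv$. This is the right hand
side.
\end{proof}

\section{The generating functions $R_f$}
\para{2.1.}
Let $f\in\BN^{Q_0}$ be fixed by $\w$. Put $D_i=k^{f_i}$ and
\begin{equation*}
E_{v,f}=E_v\oplus\bigoplus_{i\in Q_0}\Hom(D_i,V_i).
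\end{equation*}
Then $G_v$ and $F'$ act on $E_{v,f}$. For $y\in\Fg_v$, let $E_{v,f}^y$
be the kernel of the action of $y$. For a $G_v^{F'}$-invariant function
$\varphi$ on $\Fg_v^{F'}$, we put
\begin{equation*}
\langle\varphi\rangle_f=|G_v^{F'}|\iv\sum_{y\in\Fg_v^{F'}}
|(E_{v,f}^y)^{F'}|\,\varphi(y).
\end{equation*}
Summing first over the orbits in $E_v^{F'}$, we get
\begin{equation*}
\tag{2.1.1}
\langle\varphi\rangle_f=\sum_{\udim X=v}|\Aut X|\iv
\sum_{y\in\End X}q^{f\cdot\udim\Ker y}\varphi(y),
\end{equation*}
where $f\cdot u=\sum_{i\in Q_0}f_iu_i$. Let $R_f(x,q)$ be the series
whose coefficient of $x^v$ is $\langle\varphi\rangle_f$, for $\varphi$
the characteristic function of the nilpotent elements.
\par
The nilpotent $G_v^{F'}$-orbits correspond, by Jordan type, to the
$\w$-invariant families of partitions $\la=(\la^i)_{i\in Q_0}$ with
$|\la^i|=v_i$. For partitions $\nu,\eta$, let $\ell(\nu)$ be the number
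of parts and $m_s(\nu)$ the multiplicity of $s$, and put
\begin{equation*}
[\nu,\eta]=\sum_{a,b}\min(\nu_a,\eta_b),\qquad
b_\nu(t)=t^{[\nu,\nu]}\prod_{s\ge1}\prod_{j=1}^{m_s(\nu)}(1-t^{-j}).
\end{equation*}
The space of maps intertwining nilpotent matrices of types $\nu$ and
$\eta$ has dimension $[\nu,\eta]$. The centralizer in $GL_{|\nu|}(\Fq)$
of a nilpotent matrix of type $\nu$ has order $b_\nu(q)$. Therefore
$R_f(x,q)$ is the value at $t=q$ of the following series with
coefficients in $\BQ(t)$:
\begin{equation*}
\tag{2.1.2}
R_f(x,t)=\sum_\la
\frac{t^{\sum_{h\in Q_1}[\la^{h'},\la^{h''}]+\sum_{i\in Q_0}f_i\ell(\la^i)}}
{\prod_{i\in Q_0/\w}b_{\la^i}(t^{d_i})}\;x^{(|\la^i|)_i}.
\end{equation*}
We shall use the elementary fact that an element of $\BQ(t)$ which takes
integer values at infinitely many integers is a polynomial.

\begin{prop} %%% 2.2
\begin{enumerate}
\item
We have
\begin{equation*}
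R_0(x,q)=\exp\sum_{n\ge1}\frac{a_n(x,q)}{n(q^n-1)}.
\end{equation*}
\item
The numbers $A_\w(v,q)$, $I_\w(v,q)$, $M_\w(v,q)$ are the values at
$t=q$ of polynomials in $\BQ[t]$ which do not depend on $q$.
\item
The coefficients of $R_0(x,t)\iv$ are regular at $t=0$, and
\begin{equation*}
R_0(x,0)\iv=\sum_vM_\w(v,0)x^v.
\end{equation*}
\end{enumerate}
\end{prop}
\begin{proof}
An endomorphism is nilpotent (resp.\ invertible) if and only if it is so
modulo the radical of the endomorphism algebra. There are $z^{n^2-n}$
nilpotent $n\times n$ matrices over a field with $z$ elements ([FH]).
So (2.1.1) shows that $R_0(x,q)$ is the product, over the indecomposable
modules $X$, of the series
\begin{equation*}
\sum_{n\ge0}\frac{z^{n^2-n}}{|GL_n(\BF_z)|}\,x^{n\udim X}
=\exp\sum_{s\ge1}\frac{x^{s\udim X}}{s(z^s-1)},\qquad z=q^{e(X)}.
\end{equation*}
The equality here is Euler's identity. Now (i) follows from (1.6.1).
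\par
By (i), the coefficient of $x^v$ in $\log R_0$ is $A_\w(v,q)/(q-1)$ plus
terms involving $A_{\w^n}(u,q^n)$ with $|u|<|v|$. We use induction on
$|v|$, for all $\w$ at once. By (2.1.2), $A_\w(v,q)$ is a rational
function of $q$. It is an integer for every prime power $q$, hence it is
a polynomial. The rest of (ii) follows from (1.6.2). Thus (i) and (1.6.2)
are identities in the variable $t$, and (iii) follows by putting $t=0$.
\end{proof}

\para{2.3.}
Put $\kappa(y,\xi)=\Tr(y\xi,V)$ for $y,\xi\in\Fg_v$. We define the moment
map $\mu:E_{v,f}\oplus E_{v,f}^*\to\Fg_v$ by
$\kappa(y,\mu(a,b))=b(y\cdot a)$. It commutes with $G_v$, $F$ and $\w$.
\par
A point $(a,b)$ consists of maps $a_h,b_h$ in the two directions along
each arrow, together with maps $\iota:\bigoplus D_i\to V$ and
$\jmath:V\to\bigoplus D_i$. We have
$\mu(a,b)=\sum_h[a_h,b_h]+\iota\jmath$. Hence the following holds.
\par\medskip\noindent
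(2.3.1) \ Let $U\subset\Ker\jmath$ be a graded subspace which is stable
under all $a_h,b_h$. Then $\mu(a,b)$ preserves $U$ and has trace zero
on it.
\par\medskip
We fix a non-trivial character $\psi:\Fq\to\Ql^*$, and put
$d=\dim E_{v,f}-\dim G_v$.

\begin{lem} %%% 2.4
For $\xi\in\Fg_v^{F'}$, we have
\begin{equation*}
|\mu\iv(\xi)^{F'}|=q^d\sum_{y\in\Fg_v^{F'}}|(E_{v,f}^y)^{F'}|\,
\psi(-\kappa(y,\xi)).
\end{equation*}
\end{lem}
\begin{proof}
The form $\kappa$ is $\Fq$-valued and non-degenerate on $\Fg_v^{F'}$.
So the characteristic function of $\mu\iv(\xi)^{F'}$ is
$q^{-\dim G_v}\sum_y\psi(b(y\cdot a)-\kappa(y,\xi))$. The sum of
$\psi(b(y\cdot a))$ over $b$ is $q^{\dim E_{v,f}}$ if $y\cdot a=0$, and
is zero otherwise.
\end{proof}

Let $z_{v,f}(t)\in\BQ(t)$ be the coefficient of $x^v$ in
$R_f(x,t)/R_0(x,t)$.

\begin{prop} %%% 2.5
If $p>|v|$, then $|\mu\iv(1)^{F'}|/|G_v^{F'}|=q^dz_{v,f}(q)$.
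\end{prop}
\begin{proof}
Let $Z_f$ be the series whose coefficient of $x^v$ is
$\langle\varphi\rangle_f$ for $\varphi(y)=\psi(-\Tr(y,V))$. By Lemma 2.4
this coefficient is $q^{-d}|\mu\iv(1)^{F'}|/|G_v^{F'}|$.
\par
By Fitting's lemma, a pair $(X,y)$ with $y\in\End X$ is canonically the
direct sum of a pair with $y$ nilpotent and a pair with $y$ invertible.
Its automorphism group is the product of those of the two summands. The
kernel of $y$ depends only on the first summand, and $\varphi(y)$ only
on the second. So (2.1.1) gives $Z_f=R_f\cdot Y$, where $Y$ does not
depend on $f$.
\par
If $f=0$ and $0<|u|<p$, the fibre $\mu\iv(1)$ in dimension $u$ is empty
by (2.3.1). Thus $R_0Y=Z_0$ is equal to $1$ up to terms of total degree
$\ge p$. The proposition follows.
\end{proof}

\section{Determination of the constant terms}
\para{3.1.}
In this section we assume that $\w$ is admissible, that is, no arrow
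joins two vertices in the same $\w$-orbit. This means that the valued
quiver has no loops. The powers of $\w$ are then also admissible.
Consider the symmetric bilinear form
\begin{equation*}
(u,v)=2\sum_{i\in Q_0}u_iv_i
-\sum_{h\in Q_1}(u_{h'}v_{h''}+u_{h''}v_{h'}).
\end{equation*}
For an orbit $\bi\in Q_0/\w$, let $\alpha_\bi\in\BN^{Q_0}$ be its
characteristic function. The numbers
$c_{\bi\bj}=2(\alpha_\bi,\alpha_\bj)/(\alpha_\bi,\alpha_\bi)$ form a
symmetrizable generalized Cartan matrix, and every such matrix arises in
this way ([Lu, 14.1]). Let $\Fk_\w$ be the complex Kac-Moody algebra with
$[h_\bi,e_\bj]=c_{\bi\bj}e_\bj$, and let $\Fn_\w$ be its positive part.
We identify its root lattice with $(\BZ^{Q_0})^\w$, the simple roots
being the $\alpha_\bi$.
\par
Let $L(f)$ be the irreducible $\Fk_\w$-module with a highest weight
taking the value $f_i$ on $h_\bi$, for $i\in\bi$. We denote by $L(f)_v$
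the weight space whose weight is the highest weight minus $v$. The kernel
of the map from the Verma module onto $L(f)$ is generated in the degrees
$(f_i+1)\alpha_\bi$ ([K2, Corollary 10.4]). Hence
\begin{equation*}
\tag{3.1.1}
\dim L(f)_v=\dim U(\Fn_\w)_v\quad\text{ if $f_i\ge v_i$ for all $i$.}
\end{equation*}

\para{3.2.}
We recall Nakajima's varieties [N1], [N2, \S3]. A point $(a,b)$ is called
stable if the only subspace $U$ as in (2.3.1) is zero. The group $G_v$
acts freely on the stable points. Let $\CN$ be the quotient by $G_v$ of
the set of stable points in $\mu\iv(k\cdot1)$, and let $\CN_c$ be the part
where $\mu=c$. Then $\CN$ is smooth over the affine line, of relative
dimension $2d$, and the natural map
\begin{equation*}
\pi:\CN\to\mu\iv(k\cdot1)/\!/G_v
\end{equation*}
is projective. We put $\CL=\pi\iv(0)\subset\CN_0$. These varieties may be
empty. The statements above hold over $\BC$, and by reduction they hold
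when $p$ is large with respect to $v$ and $f$ (cf.\ [CV, Appendix B]).
\par
Scalar multiplication on $E_{v,f}\oplus E_{v,f}^*$ induces an action of
the multiplicative group on $\CN$ and on $\CN_0$. It commutes with $\pi$
and contracts the affine quotient to $0$. By Springer's contraction lemma
[Sp2] and proper base change, restriction gives isomorphisms
\begin{equation*}
\tag{3.2.1}
H^*(\CN,\Ql)\simeq H^*(\CN_0,\Ql)\simeq H^*(\CL,\Ql).
\end{equation*}
They commute with $F$ and $\w$.
\par
The first part of the next theorem is due to Nakajima [N1, Theorem 5.8].
The second part is due to Savage [Sv], and rests on Saito's crystal
structure [Sa] on the set of components.

\begin{thm}[{[N1], [Sv]}] %%% 3.3
Over $\BC$, every irreducible component of $\CL$ has dimension $d$. The
number of components which are stable under $\w$ is $\dim L(f)_v$.
\end{thm}

Since $\CL$ and $\w$ come from objects over $\BZ$, the same statements
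hold over $k$ when $p$ is large with respect to $v$ and $f$.

\begin{prop} %%% 3.4
The rational function $z_{v,f}(t)$ is a polynomial, and
$z_{v,f}(0)=\dim L(f)_v$.
\end{prop}
\begin{proof}
The statement does not involve $q$. So we may take $p>|v|$ large enough
for 3.2 and Theorem 3.3, and choose $q$ so that $F$ fixes every
irreducible component of $\CL$. For $n\in\BZ$, put
\begin{equation*}
\tau(n)=\sum_i(-1)^i\Tr\bigl((\w^*)\iv(F^*)^n,\,H^i(\CL,\Ql)\bigr).
\end{equation*}
Let $n\ge1$ and $\phi=F^n\w$. The varieties $\CN$ and $\CN_0$ are smooth,
of dimension $2d+1$ and $2d$. By the trace formula, Poincar\'e duality
and (3.2.1), we have
\begin{equation*}
\tag{3.4.1}
|\CN^\phi|=q^{(2d+1)n}\tau(-n),\qquad|\CN_0^\phi|=q^{2dn}\tau(-n).
\end{equation*}
For $c\in\BF_{q^n}^*$, the map $(a,b)\mapsto(a,cb)$ gives an isomorphism
$\CN_1\simeq\CN_c$ commuting with $\phi$. Hence
$|\CN^\phi|=|\CN_0^\phi|+(q^n-1)|\CN_1^\phi|$. Comparing with (3.4.1), we
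get $|\CN_0^\phi|=|\CN_1^\phi|$.
\par
Since $p>|v|$, every point of $\mu\iv(1)$ is stable by (2.3.1). As $G_v$
is connected and acts freely, we have
$|\CN_1^\phi|=|\mu\iv(1)^\phi|/|G_v^\phi|$. Now Proposition 2.5 gives
\begin{equation*}
\tag{3.4.2}
q^{2dn}\tau(-n)=|\CN_1^\phi|=q^{dn}z_{v,f}(q^n)\qquad(n\ge1).
\end{equation*}
In particular $t^dz_{v,f}(t)$ is an integer at each $t=q^n$, and so it is
a polynomial. Both ends of (3.4.2) are therefore finite linear
combinations of functions $n\mapsto\gamma^n$ with $\gamma\ne0$. It follows
that they agree for all $n\in\BZ$. Since $\CL$ is projective, we obtain
for $n\ge1$
\begin{equation*}
z_{v,f}(q^{-n})=q^{-dn}\tau(n)=q^{-dn}|\CL^{F^n\w\iv}|.
\end{equation*}
By the Lang-Weil estimate, the right hand side tends, as $n\to\infty$, to
the number of $\w$-stable components of $\CL$. This number is
$\dim L(f)_v$ by Theorem 3.3. Thus the Laurent polynomial $z_{v,f}$ has no
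pole at $0$, and takes the asserted value there.
\end{proof}

We can now prove the constant term conjecture for valued quivers.

\begin{thm} %%% 3.5
Assume that $\w$ is admissible. For every non-zero $v\in\BN^{Q_0}$ fixed
by $\w$, we have
\begin{equation*}
I_\w(v,0)=\dim(\Fk_\w)_v,\qquad M_\w(v,0)=\dim U(\Fn_\w)_v.
\end{equation*}
\end{thm}
\begin{proof}
Fix $v$. In (2.1.2), the term indexed by a non-empty $\la$ is
$t^{\sum_if_i\ell(\la^i)}$ times a rational function independent of $f$.
So if all the $f_i$ are large, the coefficient of $x^u$ in $R_f(x,t)$
vanishes at $t=0$ whenever $0<|u|\le|v|$. By Proposition 2.2 (iii), we
then have $z_{v,f}(0)=M_\w(v,0)$. Proposition 3.4 and (3.1.1) give the
second formula.
\par
By (1.6.2) at $t=0$ and the Poincar\'e-Birkhoff-Witt theorem, it follows
that
\begin{equation*}
\prod_{v\ne0}(1-x^v)^{-I_\w(v,0)}
=\prod_{v\ne0}(1-x^v)^{-\dim(\Fk_\w)_v}.
\end{equation*}
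The exponents in such a product are unique. This proves the first
formula.
\end{proof}

Let $\Fk_1$ be the symmetric Kac-Moody algebra of $Q$, with positive part
$\Fn_1$. The automorphism $\w$ acts on $\Fn_1$ by $e_i\mapsto e_{\w i}$.

\begin{cor} %%% 3.6
Under the same assumptions, $A_\w(v,0)=\Tr(\w,(\Fk_1)_v)$.
\end{cor}
\begin{proof}
The automorphism $\w$ permutes the canonical basis of $U(\Fn_1)_v$, and
the number of its fixed points is $\dim U(\Fn_\w)_v$ ([Lu, 14.4.9]).
Symmetrization identifies $U(\Fn_1)$ with $S(\Fn_1)$ as a graded
$\w$-module. So Theorem 3.5 gives $M_\w(v,0)=\Tr(\w,S(\Fn_1)_v)$.
Comparing (1.6.2) with Lemma 1.7, we get
\begin{equation*}
\sum_{n\ge1}\frac1n\sum_{u\ne0,\ \w^nu=u}
\bigl(A_{\w^n}(u,0)-\Tr(\w^n,(\Fk_1)_u)\bigr)x^{N_n(u)}=0.
\end{equation*}
The terms with $n\ge2$ and $N_n(u)=v$ have $|u|<|v|$. The corollary
follows by induction on $|v|$, for all admissible $\w$ at once.
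\end{proof}

\remark{3.7.}
For $\w=1$, the polynomials $I_\w$ and $A_\w$ have the same constant
term. This is not so in general. Let $Q$ have four arrows with a common
target, permuted cyclically by $\w$, and let $v=(2;1,1,1,1)$. The
indecomposable modules of dimension $v$ are the $GL_2(\Fq)$-orbits in
$\mathbf P^1(\BF_{q^4})-\mathbf P^1(\Fq)$. The points of degree $4$ form
$q$ orbits, which give the absolutely indecomposable modules. The points
of degree $2$ form one orbit. Thus $A_\w(v,t)=t$ and $I_\w(v,t)=t+1$.
Here $\Fk_\w$ is of type $A_2^{(2)}$, and $v$ is a root of multiplicity
one.

\section{The coefficients of $A_\w(v,t)$ as traces}
\para{4.1.}
In this section $Q$ is arbitrary, $v\ne0$ and $f=0$. Let $\Om_v$ be the
group of automorphisms of $Q$ fixing $v$. We write $G,\Fg,E$ for
$G_v,\Fg_v,E_v$, and $\langle\varphi\rangle$ for
$\langle\varphi\rangle_0$. Let $T\subset G$ be the diagonal torus and
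$\Ft=\Lie T$. Let $W\subset G$ be the group of permutation matrices, and
$N$ the number of positive roots of $G$. We assume that $p$ is large with
respect to $Q$ and $v$.
\par
We say that $\xi\in\Ft$ is generic if $Z_G(\xi)=T$, the sum of its $|v|$
diagonal entries is zero, and no non-empty proper subfamily of these
entries has sum zero. The generic elements form a dense open subset
$\Ft\gen$ of a hyperplane. Put
\begin{equation*}
\rho:\CM=\mu\iv(\Ft\gen)/\!/T\longrightarrow\Ft\gen,\qquad
\CM_\xi=\rho\iv(\xi),
\end{equation*}
where $\rho$ is induced by $\mu$. If an element of $T$ fixes a point of
$\mu\iv(\Ft\gen)$, then (2.3.1) applies to its eigenspaces, and so it is a
scalar. Thus $T$ modulo scalars acts freely, and the points of $\CM$ are
its orbits. The following is proved in [HLV, \S2], the purity being based
on [CV].
\par\medskip\noindent
(4.1.1) \ For large $p$, the sheaves $R^i\rho_!\Ql$ on $\Ft\gen$ are
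constant, and $H^i_c(\CM_\xi,\Ql)$ is pure of weight $i$.
\par\medskip
Put $H^i=H^0(\Ft\gen,R^i\rho_!\Ql)$. The finite group $W\rtimes\Om_v$
acts on $\CM$ and on $\Ft\gen$, commuting with $\rho$ and $F$. Hence it
acts on $H^i$ by pull-back, commuting with $F^*$. Let
$\gamma\in W\rtimes\Om_v$, and let $\xi\in\Ft\gen$ be fixed by $\gamma F$.
Such a $\xi$ exists if $q$ is large. By (4.1.1), evaluation at $\xi$
identifies $H^i$ with $H^i_c(\CM_\xi,\Ql)$, compatibly with
$(\gamma F)^*$. Therefore
\begin{equation*}
\tag{4.1.2}
|\CM_\xi^{\gamma F}|=\sum_i(-1)^i\Tr((\gamma F)^*,H^i).
\end{equation*}

\para{4.2.}
Fix $\w\in\Om_v$, and put $F'=F\w$ as before. Let $S$ be an $F'$-stable
maximal torus of $G$ and $\theta$ a function on $(\Lie S)^{F'}$. For
$y\in\Fg^{F'}$ with Jordan decomposition $y=s+n$, put $L=Z_G(s)$ and
\begin{equation*}
R_S(\theta)(y)=|L^{F'}|\iv
\sum_{g\in G^{F'},\ gsg\iv\in\Lie S}Q^L_{g\iv Sg}(1+n)\,\theta(gsg\iv),
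\end{equation*}
where $Q^L_{g\iv Sg}$ is the Green function of $L^{F'}$.
\par
For $w\in W$, choose $g_w\in G$ with $g_w\iv F'(g_w)=w$, and put
$T_w=g_wTg_w\iv$. Let $\eta\in(\Lie T_w)^{F'}$ be regular, with
$G^{F'}$-orbit $\CO$, and put $\theta_\eta(z)=\psi(-\kappa(z,\eta))$. For
large $p$ and $q$, the theorem of Springer and Kazhdan ([Sp1], [Kz]; see
also [Le, 7.3]) says that
\begin{equation*}
\tag{4.2.1}
\sum_{\eta'\in\CO}\psi(-\kappa(y,\eta'))
=\sgn(w)\,q^NR_{T_w}(\theta_\eta)(y).
\end{equation*}
\par
We need two more formulas. First, let $\varphi$ be a $G^{F'}$-invariant
function on $\Fg^{F'}$ such that $\varphi(s+n)=\varphi(s)$. Then
\begin{equation*}
\tag{4.2.2}
|W|\iv\sum_{w\in W}R_{T_w}(\varphi|_{\Lie T_w})=\varphi.
\end{equation*}
In fact, the left hand side is
$|G^{F'}|\iv\sum_S|S^{F'}|R_S(\varphi|_{\Lie S})$, where $S$ runs over all
the $F'$-stable maximal tori. Its value at $s+n$ is
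\begin{equation*}
\varphi(s)\,|L^{F'}|\iv\sum_{S\subset L}|S^{F'}|\,Q^L_S(1+n).
\end{equation*}
This equals $\varphi(s)$, by the expression of the unit character of
$L^{F'}$ in terms of Deligne-Lusztig characters ([DL, (7.14.1)]).
\par
Second, substituting $z=gsg\iv$ in the definition of $R_S(\theta)$, we get
\begin{equation*}
\tag{4.2.3}
\langle R_S(\theta)\rangle=\sum_{z\in(\Lie S)^{F'}}\theta(z)h_S(z),
\end{equation*}
where
\begin{equation*}
h_S(z)=|Z_G(z)^{F'}|\iv\sum_n|(E^z\cap E^n)^{F'}|\,Q_S^{Z_G(z)}(1+n).
\end{equation*}
Here $n$ runs over the nilpotent elements of $\Fg^{F'}$ commuting with
$z$.

\para{4.3.}
By a decomposition we mean a set $P$ of non-zero graded subspaces whose
direct sum is $V$. Let $\Fz_P\subset\Fg$ be the space of elements acting
by a scalar on each member of $P$. Let $\Fz_P^0$ be the subset where these
scalars are distinct. Then $\Fz_P$ is the disjoint union of the
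$\Fz^0_{P'}$, for $P'$ equal to or coarser than $P$. Each semisimple
element of $\Fg^{F'}$ lies in $\Fz_P^0$ for exactly one $P$, and this $P$
is $F'$-stable. For $z\in\Fz_P^0$, both $Z_G(z)$ and $E^z$ depend only on
$P$. So we have the following.
\par\medskip\noindent
(4.3.1) \ The function $h_S$ is constant on each $(\Fz_P^0)^{F'}$ with
$\Fz_P\subset\Lie S$.
\par\medskip
Assume that $q>|v|^2$, and let $P$ be $F'$-stable. Then $(\Fz_P^0)^{F'}$
is non-empty, since its complement in $\Fz_P^{F'}$ is a union of fewer
than $q$ proper $\Fq$-subspaces. By induction on $|P|$, there is a unique
function $c$ on the semisimple elements of $\Fg^{F'}$ which is constant on
each $(\Fz_P^0)^{F'}$ and satisfies, for every $F'$-stable $P$,
\begin{equation*}
\tag{4.3.2}
\sum_{z\in\Fz_P^{F'}}c(z)=
\begin{cases}
q&\quad\text{ if }|P|=1,\\
0&\quad\text{ otherwise.}
\end{cases}
\end{equation*}
By uniqueness, $c$ is $G^{F'}$-invariant. We extend it to $\Fg^{F'}$ by
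$c(s+n)=c(s)$.

\begin{lem} %%% 4.4
We have $(q-1)\langle c\rangle=qA_\w(v,q)$.
\end{lem}
\begin{proof}
We use (2.1.1). Let $X$ be a $\vL$-module of dimension $v$. Write
$\End X=B\oplus J$, where $J$ is the radical and $B$ is a semisimple
subalgebra. For $y\in B$ and $y'\in J$, the elements $y$ and $y+y'$ have
the same characteristic polynomial on each $V_i$. So their semisimple
parts are conjugate under $G^{F'}$, and
\begin{equation*}
\sum_{y\in\End X}c(y)=|J|\sum_{y\in B}c(y).
\end{equation*}
\par
Let $s\in B$ be semisimple. Its centralizer in $(B\otimes k)^\times$ is a
product of general linear groups, say with $N_s$ positive roots. There are
$q^{2N_s}$ nilpotent elements of $B$ commuting with $s$, by [FH]. The
centralizer also has exactly $q^{2N_s}$ $F'$-stable maximal tori, by
Steinberg's theorem [St, \S14]. Hence
\begin{equation*}
\sum_{y\in B}c(y)=\sum_S\ \sum_{z\in(\Lie S)^{F'}}c(z),
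\end{equation*}
where $S$ runs over the $F'$-stable maximal tori of $(B\otimes k)^\times$.
\par
Each $\Lie S$ is a commutative semisimple subalgebra of $\Fg$ containing
$1$. It is therefore equal to $\Fz_P$, where $P$ consists of the images of
its primitive idempotents. Moreover $|P|=\dim S$ is the number of
indecomposable summands of $X_k$. By (4.3.2), $X$ contributes zero to
$\langle c\rangle$ unless $X_k$ is indecomposable. In that case $B=\Fq$
and $|\Aut X|=(q-1)|J|$, so that $X$ contributes $q/(q-1)$.
\end{proof}

\begin{prop} %%% 4.5
Put $e=\dim E-\dim G+N+1$. For $q$ large, we have
\begin{equation*}
|W|\iv\sum_{w\in W}\sgn(w)\sum_i(-1)^i\Tr((w\w F)^*,H^i)=q^eA_\w(v,q).
\end{equation*}
\end{prop}
\begin{proof}
Take $w\in W$, and choose $\xi\in\Ft\gen$ fixed by $wF'$. Put
$\eta=g_w\xi g_w\iv\in(\Lie T_w)^{F'}$. The action of $g_w$ carries
$\mu\iv(\xi)^{wF'}$ onto $\mu\iv(\eta)^{F'}$. Since $T$ modulo scalars is
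connected and acts freely, we get
\begin{equation*}
|\CM_\xi^{wF'}|=(q-1)\,|\mu\iv(\eta)^{F'}|/|T_w^{F'}|.
\end{equation*}
We compute $|\mu\iv(\eta)^{F'}|$ by Lemma 2.4, and average over the
$G^{F'}$-orbit of $\eta$, which has $|G^{F'}|/|T_w^{F'}|$ elements. By
(4.2.1), this gives
\begin{equation*}
\tag{4.5.1}
|\CM_\xi^{wF'}|=\sgn(w)(q-1)q^{e-1}\langle R_{T_w}(\theta_\eta)\rangle.
\end{equation*}
\par
Let $P$ be an $F'$-stable decomposition with $\Fz_P\subset\Lie T_w$. The
linear form $\kappa(\cdot,\eta)$ vanishes on $\Fz_P$ if and only if $\eta$
has trace zero on every member of $P$. As $\xi$ is generic, this happens
exactly when $|P|=1$. Hence $\theta_\eta$ satisfies (4.3.2) for all such
$P$. By induction on $|P|$, the functions $\theta_\eta$ and $c$ have the
same sum over each $(\Fz_P^0)^{F'}$ contained in $\Lie T_w$. Now (4.2.3)
and (4.3.1) show that
\begin{equation*}
\langle R_{T_w}(\theta_\eta)\rangle
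=\langle R_{T_w}(c|_{\Lie T_w})\rangle.
\end{equation*}
By (4.1.2), (4.5.1) and (4.2.2), the left hand side of the formula in the
proposition is $(q-1)q^{e-1}\langle c\rangle$. This is $q^eA_\w(v,q)$ by
Lemma 4.4.
\end{proof}

The following theorem is the substitute for Kac's positivity conjecture.

\begin{thm} %%% 4.6
Let $Q$ be any finite quiver and $v\ne0$ a dimension vector. There exists
a finite dimensional graded $\Ql[\Om_v]$-module
$\CH_v=\bigoplus_{j\ge0}\CH_{v,j}$ such that, for every $\w\in\Om_v$,
\begin{equation*}
A_\w(v,t)=\sum_{j\ge0}\Tr(\w,\CH_{v,j})\,t^j.
\end{equation*}
\end{thm}
\begin{proof}
Let $K^i\subset H^i$ be the image of the projector
$|W|\iv\sum_w\sgn(w)w^*$. Since $\Om_v$ normalizes $W$ and preserves
$\sgn$, the space $K^i$ is stable under $\Om_v$. It is also stable under
$F^*$. Applying Proposition 4.5 to $F^n$, we get for all large $n$
\begin{equation*}
\tag{4.6.1}
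\sum_i(-1)^i\Tr(\w^*(F^*)^n,K^i)=q^{en}A_\w(v,q^n).
\end{equation*}
\par
First take $\w=1$. By (4.1.1), the eigenvalues of $F^*$ on $K^i$ have
absolute value $q^{i/2}$, so different $K^i$ have no eigenvalue in common.
The functions $n\mapsto\gamma^n$ are linearly independent, and $A_1(v,t)$
is a polynomial. Hence $K^i=0$ unless $i=2(e+j)$ with $j\ge0$, and in that
case the only eigenvalue of $F^*$ on $K^i$ is $q^{e+j}$.
\par
Now let $\w$ be arbitrary. Since $\w^*$ commutes with $F^*$, (4.6.1)
becomes
\begin{equation*}
\sum_{j\ge0}\Tr(\w^*,K^{2(e+j)})\,q^{jn}=A_\w(v,q^n).
\end{equation*}
This holds for infinitely many $n$, so it is an identity of polynomials.
Pull-back is a right action, and we take for $\CH_{v,j}$ the dual space of
$K^{2(e+j)}$.
\end{proof}

As a corollary, the trace formula of Proposition 1.4 holds coefficient by
coefficient, and so does the resulting bound, which corresponds to
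[SS, Theorem 1.14 (i)].

\begin{cor} %%% 4.7
Let $\w$ be an automorphism of $Q$ with $\w^r=1$ and $\w v=v$. Let $Y$
stand for either $A$ or $M$.
\begin{enumerate}
\item
Each coefficient of $Y_{\w^i}(v,t)$, as a function of $i$, is zero or a
character of $\BZ/r\BZ$.
\item
We have $Y_\w(v,t)\in\BZ[t]$, and each of its coefficients is at most the
corresponding coefficient of $Y_1(v,t)$ in absolute value.
\item
We have $\sum_{i=0}^{r-1}Y_{\w^i}(v,t)\in r\BN[t]$. If $r$ is prime, then
$Y_1(v,t)-Y_\w(v,t)\in r\BN[t]$.
\end{enumerate}
\end{cor}
\begin{proof}
For $Y=A$, (i) is Theorem 4.6. For $Y=M$, choose one vector $u\ne0$ in
each $\w$-orbit, and induce $\CH_u$ from the stabilizer of $u$ in
$\langle\w\rangle$. The direct sum $U$ of these modules is as in Lemma
1.7. Moreover $\sum_j\Tr(\w^n,U_{u,j})t^j=A_{\w^n}(u,t)$ whenever
$\w^nu=u$. Comparing Lemma 1.7 with (1.6.2), we get
\begin{equation*}
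\tag{4.7.1}
M_{\w^i}(v,t)=\sum_j\Tr(\w^i,S(U)_{v,j})\,t^j.
\end{equation*}
This proves (i). The coefficients are rational by Proposition 2.2, and
(ii) follows. The first part of (iii) counts the invariant vectors. If $r$
is prime, a rational valued character contains all the non-trivial linear
characters with a common multiplicity $b$. Its values at $1$ and at $\w$
then differ by $rb$.
\end{proof}

\remark{4.8.}
Let $Q$ be the complete bipartite graph on $2+3$ vertices, with all the
arrows in the same direction. Let $\w$ act by a $2$-cycle and a $3$-cycle,
and let $v=(1,\dots,1)$. Then $\w$ has order $6$, and the Cartan matrix of
$\Fk_\w$ has rank two, with off-diagonal entries $-2$ and $-3$. The
indecomposable modules of dimension $v$ are the orbits of
$\BF_{q^2}^*\times\BF_{q^3}^*$ on $\BF_{q^6}^*$, and they are absolutely
indecomposable. Counting in the same way for the powers of $\w$, we find
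\begin{align*}
A_\w(v,t)&=t^2-t+1,&A_{\w^2}(v,t)&=t^2+t+1,\\
A_{\w^3}(v,t)&=t^2+2t+1,&A_1(v,t)&=t^2+4t+7.
\end{align*}
So the positivity conjecture does not extend literally to valued quivers.
The constant term of $I_\w(v,t)=A_\w(v,t)$ is $1$, the multiplicity of the
sum of the two simple roots, in accordance with Theorem 3.5. As for
Theorem 4.6, the module $\CH_{v,2}$ is trivial. The module $\CH_{v,1}$ is
the sum of the four linear characters of $\langle\w\rangle$ of order at
most $3$, and $\CH_{v,0}$ is the sum of the regular and the trivial
representations.

\remark{4.9.}
We return to the situation of [SS]. Let $Q$ be the star with $r$ legs of
length $n-1$, oriented towards the center, and let $\w$ rotate the legs.
Let $v$ be $n$ at the center and $n-1,\dots,1$ along each leg. The modules
of dimension $v$ in which all the maps are injective are the
$GL_n(\Fq)$-orbits of complete flags over $\BF_{q^r}$. Their number is the
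subfield multiplicity $m_r(\chi)$ of [SS], for the permutation character
$\chi$ of $GL_n(\BF_{q^r})$ on these flags. For $\w=1$, the number is the
multiplicity of the unit character in the $r$-th power of the
corresponding character of $GL_n(\Fq)$.
\par
An indecomposable representation of $Q$ has injective maps exactly when it
is non-zero at the center. So the proof of (4.7.1) applies, with $U$
restricted to the dimension vectors which are non-zero at the center. It
shows that the coefficients of the polynomial $m_r(\chi)$ are the traces
of $\w$ on spaces whose dimensions are the coefficients of that tensor
multiplicity.

\begin{thebibliography}{HLV}
\bibitem[BSV]{BSV} T. Bozec, O. Schiffmann and E. Vasserot; On the number
of points of nilpotent quiver varieties over finite fields, Ann. Sci.
\'Ec. Norm. Sup\'er. {\bf 53} (2020), 1501 - 1544.

\bibitem[CV]{CV} W. Crawley-Boevey and M. Van den Bergh; Absolutely
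indecomposable representations and Kac-Moody Lie algebras, with an
appendix by H. Nakajima, Invent. Math. {\bf 155} (2004), 537 - 559.

\bibitem[DD]{DD} B. Deng and J. Du; Frobenius morphisms and
representations of algebras, Trans. Amer. Math. Soc. {\bf 358} (2006),
3591 - 3622.

\bibitem[DL]{DL} P. Deligne and G. Lusztig; Representations of reductive
groups over finite fields, Ann. of Math. {\bf 103} (1976), 103 - 161.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel; Indecomposable representations
of graphs and algebras, Mem. Amer. Math. Soc. {\bf 173} (1976).

\bibitem[DX]{DX} B. Deng and J. Xiao; A new approach to Kac's theorem on
representations of valued quivers, Math. Z. {\bf 245} (2003), 183 - 199.

\bibitem[FH]{FH} N. J. Fine and I. N. Herstein; The probability that a
matrix be nilpotent, Illinois J. Math. {\bf 2} (1958), 499 - 504.

\bibitem[Ha]{Ha} T. Hausel; Kac's conjecture from Nakajima quiver
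varieties, Invent. Math. {\bf 181} (2010), 21 - 37.

\bibitem[Hb]{Hb} A. Hubery; Quiver representations respecting a quiver
automorphism: a generalisation of a theorem of Kac, J. London Math. Soc.
{\bf 69} (2004), 79 - 96.

\bibitem[HLV]{HLV} T. Hausel, E. Letellier and F. Rodriguez-Villegas;
Positivity for Kac polynomials and DT-invariants of quivers, Ann. of Math.
{\bf 177} (2013), 1147 - 1168.

\bibitem[Hu1]{Hu1} J. Hua; Counting representations of quivers over finite
fields, J. Algebra {\bf 226} (2000), 1011 - 1033.

\bibitem[Hu2]{Hu2} J. Hua; Numbers of representations of valued quivers
over finite fields, preprint, Universit\"at Bielefeld, 2000.

\bibitem[K1]{K1} V. G. Kac; Root systems, representations of quivers and
invariant theory, in ``Invariant theory'', Lecture Notes in Math.
{\bf 996}, pp. 74 - 108, Springer, 1983.

\bibitem[K2]{K2} V. G. Kac; ``Infinite dimensional Lie algebras'', third
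edition, Cambridge Univ. Press, 1990.

\bibitem[Kz]{Kz} D. Kazhdan; Proof of Springer's hypothesis, Israel J.
Math. {\bf 28} (1977), 272 - 286.

\bibitem[Le]{Le} E. Letellier; ``Fourier transforms of invariant functions
on finite reductive Lie algebras'', Lecture Notes in Math. {\bf 1859},
Springer, 2005.

\bibitem[Lu]{Lu} G. Lusztig; ``Introduction to quantum groups'', Progress
in Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem[N1]{N1} H. Nakajima; Instantons on ALE spaces, quiver varieties,
and Kac-Moody algebras, Duke Math. J. {\bf 76} (1994), 365 - 416.

\bibitem[N2]{N2} H. Nakajima; Quiver varieties and Kac-Moody algebras,
Duke Math. J. {\bf 91} (1998), 515 - 560.

\bibitem[Sa]{Sa} Y. Saito; Crystal bases and quiver varieties, Math. Ann.
{\bf 324} (2002), 675 - 688.

\bibitem[Sp1]{Sp1} T. A. Springer; Trigonometric sums, Green functions of
finite groups and representations of Weyl groups, Invent. Math. {\bf 36}
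(1976), 173 - 207.

\bibitem[Sp2]{Sp2} T. A. Springer; A purity result for fixed point
varieties in flag manifolds, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
{\bf 31} (1984), 271 - 282.

\bibitem[SS]{SS} T. Shoji and K. Sorlin; Subfield symmetric spaces for
finite special linear groups, Represent. Theory {\bf 8} (2004), 487 - 521.

\bibitem[St]{St} R. Steinberg; Endomorphisms of linear algebraic groups,
Mem. Amer. Math. Soc. {\bf 80} (1968).

\bibitem[Sv]{Sv} A. Savage; A geometric construction of crystal graphs
using quiver varieties: extension to the non-simply laced case, Contemp.
Math. {\bf 392} (2005), 133 - 154.
\end{thebibliography}
\end{document}
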